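\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Ro}{R^{\operatorname{o}}}
\newcommand{\LT}{\stackrel{\operatorname{L}}{\otimes}}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\Ch}{C}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pcd}{pcd}
\DeclareMathOperator{\RHom}{RHom}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Two exact sequences]
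{Two exact sequences for cochain Differential Graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a simply connected cochain Differential Graded algebra.
Frankild and J\o rgensen proved an Amplitude Inequality, an
Auslander-Buchsbaum Equality, and a Gap Theorem over $R$ by means of a
tower of approximations and a calculus of power series.

\medskip
\noindent
This paper obtains all three, in their general forms, from two short
exact sequences.  One cuts off the lowest two degrees of a bounded
module, the other the highest two.

\medskip
\noindent
The argument needs no finite dimensionality, and it lowers the
threshold in the Gap Theorem by one, to its optimal value.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper gives a short proof of the main results of Frankild and
J\o rgensen on simply connected cochain Differential Graded (DG)
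algebras, \cite[thms.\ 4.3, 4.5, and 4.8]{FJ}.  These are the general
forms of the Amplitude Inequality, the Auslander-Buchsbaum Equality,
and the Gap Theorem.  Each comes from comparing the Betti numbers of a
DG module $M$ with the cohomology of $P \LT_R M$, where $P$ has bounded
cohomology.

The proof in \cite{FJ} takes $M$ apart.  It builds a tower of
distinguished triangles which removes the Betti numbers of $M$ one at
a time, determines when the tower stops, and converts it into
inequalities of power series.  The Gap Theorem is then reached by
contradiction, using two of these inequalities in turn.  I know of no
other proof of that theorem.  For algebras with finite dimensional
cohomology, the Amplitude Inequality is due to Schmidt
\cite[prop.\ 3.11]{Schmidt}.  Mao and Wu \cite{MW1}, \cite{MW2} have
related Auslander-Buchsbaum and amplitude formulas for connected
cochain DG algebras.  Their setting allows $R^1 \neq 0$, which is not
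covered here, and I have not had access to their proofs.

We take $P$ apart instead.  This is easier, because the part of $P$ in
degrees $\geq p$ is already a DG submodule, and because $R^1 = 0$ makes
any DG module in two consecutive degrees a mere complex of vector
spaces.  Suppose $\inf P = 0$ and $\sup P = s$, and let $S$ and $T$ be
the sets of degrees in which $k \LT_R M$ and $P \LT_R M$ have non-zero
cohomology.  Filtering $P$ by degree gives $T \subseteq S + [0,s]$.
Cutting off the lowest or the highest two degrees of $P$ gives, for
$q$ in $S$,
\begin{align*}
  S \cap [q-s+1,q-1] = \varnothing & \;\Rightarrow\; q \in T, \\
  S \cap [q+1,q+s-1] = \varnothing & \;\Rightarrow\; q+s \in T.
\end{align*}
The three theorems follow by letting $q$ be the first element of $S$,
the last element of $S$, and the first element after a gap.  There is
no tower, no power series, no minimal resolution, and no criterion for
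compactness.  Beyond the definition of $\LT$, the only tools are long
exact sequences, the K\"unneth formula over a field, and the bar
resolution.

The underlying ideas are classical.  Filtering $P$ by degree is the
algebraic counterpart of filtering a fibration by the skeleta of its
base, and the two implications correspond to the familiar corner
arguments in Serre's spectral sequence \cite{Serre}, although no
spectral sequence is needed to prove them.  Bounded DG modules are
built from simple ones, in greater generality, by Keller and Nicol\'as
\cite[prop.\ 5.6]{KN}.  The symmetry argument in Theorem \ref{thm:AB},
the derivation of the corollaries, and the translation to topology
follow \cite{FJ}.  The contribution of this paper is that Proposition
\ref{pro:main} can replace the machinery of \cite[secs.\ 2 and 3]{FJ}.
It also removes the local finiteness hypotheses from the three
theorems, and it weakens the condition $g \geq \amp P$ in the Gap
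Theorem to $g \geq \amp P - 1$.

Section \ref{sec:background} fixes notation and proves two standard
lemmas.  Section \ref{sec:sequences} contains the two exact sequences.
Section \ref{sec:main} deduces the main results, and Section
\ref{sec:topology} records what they say about fibrations.

\section{Background}
\label{sec:background}

This section collects the conventions, which agree with \cite{FJ}, and
two known facts.  Lemma \ref{lem:truncation} is a standard truncation,
cf.\ \cite[lem.\ 3.4]{J}, and Lemma \ref{lem:inf} is a special case of
\cite[lem.\ 1.5]{FJ}.  Both are proved here.

\begin{Setup}
\label{set:R}
Throughout, $k$ is a field and $R$ is a cochain DG algebra over $k$
with $R^{<0} = 0$, $R^0 = k$, and $R^1 = 0$.  We write
$I = R^{\geq 2}$ and regard $k = R/I$ as a DG bimodule.
\end{Setup}

\begin{Notation}
The derived categories of left and right DG $R$-modules are $\D(R)$
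and $\D(\Ro)$.  A DG module is called non-zero if its cohomology is
non-zero.  Suspension is given by $(\Sigma M)^p = M^{p+1}$.

The infimum and supremum of $\{\, j \mid \HH^j(M) \neq 0 \,\}$ are
written $\inf M$ and $\sup M$, and $\amp M = \sup M - \inf M$.  For
$M = 0$ the three values are $\infty$, $-\infty$, and $-\infty$.  The
conditions $\inf M > -\infty$ and $\sup M < \infty$ define the
subcategories $\D^+(R)$ and $\D^-(R)$.

Betti numbers, Bass numbers, and projective codimension are given by
\begin{gather*}
  \beta^j(M) = \dim_k \HH^j(k \LT_R M), \qquad
  \mu^j(M) = \dim_k \HH^j(\RHom_R(k,M)), \\
  \pcd M = \sup(k \LT_R M).
\end{gather*}
A sequence $(c^{\ell})$ has a {\em gap of length $g \geq 0$ at $j$} if
$c^j$ and $c^{j+g+1}$ are non-zero and the $g$ terms between them are
zero.

Since $\Ro$ also satisfies Setup \ref{set:R}, all definitions and
results apply with left and right interchanged.
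\end{Notation}

\begin{Remark}
\label{rmk:compact}
The compact DG modules form the thick subcategory of $\D(R)$ generated
by $R$.  Each of them lies in $\D^+(R)$ and has $\pcd < \infty$,
because these properties hold for $R$ and pass to (de)suspensions,
cones, and direct summands.  Likewise, each has $\sup < \infty$ if $R$
does.  Nothing else about compactness will be used.
\end{Remark}

\begin{Lemma}
\label{lem:truncation}
Let $X$ be a DG module for which $a = \inf X$ is an integer, and put
$b = \sup X \leq \infty$.  Then $X$ is isomorphic in the derived
category to a DG module which is zero in degrees $< a$ and $> b$.
\end{Lemma}

\begin{proof}
The differential and the elements of $I$ raise degrees, so
$C \oplus X^{\geq n+1}$ is a DG submodule for each subspace $C$ of
$X^n$.

Take $n = a$ and let $C$ be a complement of the boundaries in $X^a$.
The inclusion of the submodule is a quasi-isomorphism, so we can
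replace $X$ by it.  If $b < \infty$, next take $n = b$ and let $C$ be a
complement of the cycles in $X^b$.  This submodule is acyclic, so we
can divide by it.
\end{proof}

\begin{Lemma}
\label{lem:inf}
If $M$ is non-zero in $\D^+(R)$, then $\inf(k \LT_R M) = \inf M$.
\end{Lemma}

\begin{proof}
Put $i = \inf M$ and arrange $M^{<i} = 0$ by Lemma
\ref{lem:truncation}.  As for any augmented DG algebra over a field,
the bar construction is a semi-free resolution $B$ of the right DG
module $k$.  Its underlying graded module is
$\bigoplus_{n \geq 0} (\Sigma I)^{\otimes n} \otimes_k R$, and the
summand $R$ with $n = 0$ is a DG submodule; see \cite[sec.\ 19]{FHT}.

So $k \LT_R M = B \otimes_R M$ has $M$ as a subcomplex, with quotient
$\bigoplus_{n \geq 1} (\Sigma I)^{\otimes n} \otimes_k M$.  The
quotient is zero in degrees $\leq i$ because $\Sigma I$ sits in degrees
$\geq 1$.  Hence $\HH^j(M) \cong \HH^j(k \LT_R M)$ for $j \leq i$.
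\end{proof}

\section{Two exact sequences}
\label{sec:sequences}

This section proves Proposition \ref{pro:main}, from which all the main
results will be read off.

\begin{Setup}
Fix any $M$ in $\D(R)$.  For a right DG module $X$, write
\[
  h^n(X) = \HH^n(X \LT_R M), \qquad \mbox{and put} \qquad
  S = \{\, q \mid h^q(k) \neq 0 \,\}.
\]
Thus $S$ is the set of $q$ with $\beta^q(M) \neq 0$.
\end{Setup}

\begin{Remark}
Suppose that $X$ is zero outside two consecutive degrees.  Then
$XI = 0$, so $X \otimes_R L = X \otimes_k (k \otimes_R L)$ for a
semi-free resolution $L$ of $M$, and the K\"unneth formula gives
\begin{equation}
\label{equ:Kunneth}
  h^n(X) \cong \bigoplus_p \HH^p(X) \otimes_k h^{n-p}(k).
\end{equation}

Now suppose only that $X$ is zero outside a finite interval of degrees
$[a,b]$.  The DG submodules $X^{\geq p}$ form a finite filtration.  The
$p$th quotient sits in degree $p$, so $h^n$ sends it to
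$X^p \otimes_k h^{n-p}(k)$ by \eqref{equ:Kunneth}.  The long exact
sequences therefore show
\begin{equation}
\label{equ:vanishing}
  S \cap [n-b,n-a] = \varnothing \;\Rightarrow\; h^n(X) = 0.
\end{equation}
This includes the case $a > b$, where $X = 0$.
\end{Remark}

\begin{Proposition}
\label{pro:main}
Let $P$ in $\D(\Ro)$ have $\inf P = 0$ and $\sup P = s < \infty$.
\begin{enumerate}
  \item  If $S \cap [n-s,n] = \varnothing$, then $h^n(P) = 0$.

\smallskip

  \item  If $q \in S$ and $S \cap [q-s+1,q-1] = \varnothing$, then
    $h^q(P) \neq 0$.

\smallskip

  \item  If $q \in S$ and $S \cap [q+1,q+s-1] = \varnothing$, then
    $h^{q+s}(P) \neq 0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:truncation} we can take $P$ to be zero outside
$[0,s]$.  Then (i) is a case of \eqref{equ:vanishing}.

(ii)  The DG submodule $P^{\geq 2}$ gives an exact sequence
\[
  h^q(P) \rightarrow h^q(P/P^{\geq 2}) \rightarrow h^{q+1}(P^{\geq 2}).
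\]
The last term is zero by \eqref{equ:vanishing} with $[a,b] = [2,s]$.
The DG module $P/P^{\geq 2}$ sits in degrees $0$ and $1$ and has the
same $\HH^0$ as $P$.  So by \eqref{equ:Kunneth}, the middle term
contains $\HH^0(P) \otimes_k h^q(k) \neq 0$.  Hence $h^q(P) \neq 0$.

(iii)  The DG submodule $P^{\geq s-1}$ gives an exact sequence
\[
  h^{q+s-1}(P/P^{\geq s-1}) \rightarrow h^{q+s}(P^{\geq s-1})
  \rightarrow h^{q+s}(P).
\]
The first term is zero by \eqref{equ:vanishing} with $[a,b] = [0,s-2]$.
The DG module $P^{\geq s-1}$ sits in degrees $s-1$ and $s$ and has the
same $\HH^s$ as $P$.  So by \eqref{equ:Kunneth}, the middle term
contains $\HH^s(P) \otimes_k h^q(k) \neq 0$.  Hence
$h^{q+s}(P) \neq 0$.
\end{proof}

\section{Main results}
\label{sec:main}

This section applies Proposition \ref{pro:main}.  In view of Remark
\ref{rmk:compact}, Theorems \ref{thm:amp}, \ref{thm:AB}, and
\ref{thm:gap} contain \cite[thms.\ 4.3, 4.5, and 4.8]{FJ},
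respectively.

\begin{Theorem}
\label{thm:amp}
Let $M$ in $\D^+(R)$ have $\pcd M < \infty$; for instance, $M$ can be
compact.  Let $P$ in $\D(\Ro)$ have $\amp P < \infty$.  Then
\begin{align}
\label{equ:sup}
  \sup(P \LT_R M) & = \sup P + \pcd M, \\
\label{equ:amp}
  \amp(P \LT_R M) & = \amp P + \pcd M - \inf M.
\end{align}
\end{Theorem}

\begin{proof}
If $P$ or $M$ is zero, then all four sides are $-\infty$.  Otherwise,
(de)suspend $P$ so that $\inf P = 0$, and put $s = \sup P$.  The
smallest element of $S$ is $\inf M$ by Lemma \ref{lem:inf}, and the
largest is $\pcd M$.  Proposition \ref{pro:main}(i) says that $h^n(P)$
vanishes for $n$ outside $[\inf M,\, \pcd M + s]$.  Part (ii) with
$q = \inf M$ and part (iii) with $q = \pcd M$ say that it is non-zero at
both end points.
\end{proof}

\begin{Corollary}[Amplitude Inequality]
In Theorem \ref{thm:amp}, if $M$ is non-zero then
$\amp(P \LT_R M) \geq \amp P$.
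\end{Corollary}

\begin{proof}
Lemma \ref{lem:inf} gives $\pcd M \geq \inf M$; insert this in
\eqref{equ:amp}.
\end{proof}

\begin{Theorem}
\label{thm:AB}
Let $P$ in $\D(\Ro)$ and $M$ in $\D(R)$ both have $\amp < \infty$ and
$\pcd < \infty$; for instance, they can be compact with
$\sup < \infty$.  If $P$ is non-zero, then $d = \pcd P - \sup P$ is an
integer and
\[
  \pcd M = \sup M + d.
\]
\end{Theorem}

\begin{proof}
Lemma \ref{lem:inf} gives $\pcd P \geq \inf P$, so $d$ is an integer.
Equation \eqref{equ:sup}, used over $R$ and over $\Ro$, gives
\[
  \sup P + \pcd M = \sup(P \LT_R M) = \sup M + \pcd P.  \qedhere
\]
\end{proof}

\begin{Corollary}[Auslander-Buchsbaum Equalities]
For a compact DG module $M$, the following hold.
\begin{enumerate}
  \item  $\pcd M = \sup M - \sup R$, provided $\sup R < \infty$.

\smallskip

  \item  $\pcd M = \sup M + \pcd k$, provided $\sup M < \infty$ and $k$
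    is compact in $\D(R)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Use Remark \ref{rmk:compact}, and take $P = R$, respectively $P = k$,
in Theorem \ref{thm:AB}.  Here $\pcd R = 0$, while
$\pcd k = \sup(k \LT_R k)$ is the same on the left and on the right.
\end{proof}

\begin{Theorem}
\label{thm:gap}
Let $M$ be in $\D^+(R)$ and let $P$ be non-zero in $\D(\Ro)$ with
$\amp P < \infty$.  If the Betti numbers of $M$ have a gap of length
$g \geq \amp P - 1$ at $j$, then
\[
  \amp(P \LT_R M) \geq g + 1 + (j - \inf M) \geq g+1.
\]
\end{Theorem}

\begin{proof}
(De)suspend $P$ so that $\inf P = 0$; then $s = \sup P \leq g+1$.  By
Lemma \ref{lem:inf} the smallest element of $S$ is $\inf M$, so
$\inf M \leq j$.  Proposition \ref{pro:main}(ii) applies both to
$q = \inf M$ and to $q = j+g+1$, so $P \LT_R M$ has non-zero cohomology
in both these degrees.
\end{proof}

\begin{Corollary}[Gap Theorems for Betti and Bass numbers]
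Suppose $\sup R < \infty$ and let $g \geq \sup R - 1$.  Each of the
following conditions implies $\amp M \geq g+1$.
\begin{enumerate}
  \item  $M$ is in $\D^+(R)$ and its Betti numbers have a gap of length
    $g$.

\smallskip

  \item  $M$ is in $\D^-(R)$, each $\HH^j(M)$ is finite dimensional,
    and the Bass numbers of $M$ have a gap of length $g$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i)  Take $P = R$ in Theorem \ref{thm:gap}.

(ii)  The dual $M' = \Hom_k(M,k)$ lies in $\D^+(\Ro)$ and has the same
amplitude as $M$.  The canonical map $M \rightarrow \Hom_k(M',k)$ is a
quasi-isomorphism, so adjunction gives
\[
  \RHom_R(k,M) \cong \Hom_k(M' \LT_R k,k).
\]
Hence $\mu^{\ell}(M) \neq 0$ if and only if $\beta^{-\ell}(M') \neq 0$,
and (i) applies to $M'$.
\end{proof}

\begin{Example}
The threshold $\amp P - 1$ in Theorem \ref{thm:gap} cannot be lowered.
Let $R = k[x]/(x^2)$ with zero differential and $x$ in degree
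$s \geq 3$, and take $P = R$ and $M = k$.  The bar complex
$B \otimes_R k$ has one basis element in each of the degrees
$0, s-1, 2(s-1), \ldots$.  No two of these are adjacent, so its
differential is zero.  Thus the Betti numbers of $M$ have a gap of
length $s - 2 = \amp P - 2$, and yet $\amp(P \LT_R M) = 0$.
\end{Example}

\section{Topology}
\label{sec:topology}

This section recovers the dimension formulas and gap inequalities of
\cite[sec.\ 5]{FJ}.  They serve as an illustration, and can also be
obtained from Serre's spectral sequence.

\begin{Setup}
Let $F \rightarrow X \rightarrow Y$ be a fibration of non-empty spaces.
Assume that $Y$ is simply connected and that $\HH^*(X;k)$ and
$\HH^*(Y;k)$ are finite dimensional in each degree.  The Betti numbers
of a space $Z$ are the dimensions $\dim_k \HH^j(Z;k)$, and $\hd Z$ is
the supremum of the $j$ for which they are non-zero.
\end{Setup}

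\begin{Remark}
\label{rmk:EM}
Two standard facts connect this with the previous sections.  First, the
singular cochain algebra $\Ch^*(Y;k)$ receives a quasi-isomorphism from
a DG algebra $R$ as in Setup \ref{set:R}, for instance a free model;
the construction is recalled in \cite[sec.\ 3.1]{Schmidt}.  Secondly,
by the Eilenberg-Moore theorem, see \cite[thm.\ 7.5]{FHT}, both
$k \LT_R \Ch^*(X;k)$ and $\Ch^*(X;k) \LT_R k$ have cohomology
$\HH^*(F;k)$.  Applied to the path fibration, this says that
$k \LT_R k$ has the cohomology of the loop space $\Omega Y$.
\end{Remark}

\begin{Theorem}
Let $(U,V,W)$ be either $(Y,F,X)$ or $(X,\Omega Y,F)$, and suppose
$\hd U < \infty$.
\begin{enumerate}
  \item  If $\hd V < \infty$, then $\hd W = \hd U + \hd V$.

\smallskip

  \item  If the Betti numbers of $V$ have a gap of length
    $g \geq \hd U - 1$ at $j$, then $\hd W \geq j+g+1$.
\end{enumerate}
\end{Theorem}

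\begin{proof}
Let $(P,M)$ be $(R,\Ch^*(X;k))$ in the first case and $(\Ch^*(X;k),k)$
in the second.  By Remark \ref{rmk:EM}, the complexes $P$, $k \LT_R M$,
and $P \LT_R M$ have the cohomology of $U$, $V$, and $W$, respectively.
All three have infimum $0$, and so does $M$.  Now (i) is Equation
\eqref{equ:sup} and (ii) is Theorem \ref{thm:gap}.
\end{proof}

\end{document}
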